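\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\rank}{rank}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bG}{{\mathbf\Gamma}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\bK}{{\boldsymbol{\mathcal K}}}
\newcommand{\bsigma}{{\boldsymbol\sigma}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title{Extremal singular values of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

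\begin{abstract}
We consider Hankel matrices $\{h(j+k)\}$ such that $h(j)\to0$ and the $M$-th difference of $h$ is dominated by $j^{-1-M}(\log j)^{-\alpha}$. For all $\alpha>0$ and $M\geq0$ we find the asymptotics of the largest possible value of the singular value $s_n$. It is $c\,n^{-\alpha}$ for $\alpha<M+1/2$, it is $\pi^{-M}(n^{-1}\log n)^{M+1/2}$ for $\alpha=M+1/2$, and it is an explicit multiple of $n^{-M-1/2}(\log n)^{M+1/2-\alpha}$ for $\alpha>M+1/2$. In particular, the estimate $s_n=O(n^{-\alpha})$ of Pushnitski and Yafaev requires exactly $[\alpha+1/2]$ differences. We also treat general majorants and integral Hankel operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
A sequence $h=\{h(j)\}_{j\geq0}$ of complex numbers determines the Hankel operator
$$
(\Gamma(h)u)(j)=\sum_{k=0}^\infty h(j+k)u(k)
$$
in $\ell^2(\bbZ_+)$. This is the discrete representation. Its continuous counterpart, for which we use boldface letters, is the operator $\bG(\bh)$ in $L^2(\bbR_+)$ with the integral kernel $\bh(t+s)$.

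By Hilbert's inequality, a matrix whose entries are bounded in modulus by $(j+k+1)^{-1}$ has norm at most $\pi$. The same is true of an integral operator with kernel bounded by $(t+s)^{-1}$. We are concerned with the singular values $s_n$ of Hankel operators that lie slightly below these thresholds.

\subsection{A conjecture and an extremal problem}
Write $h^{(0)}=h$ and $h^{(m+1)}(j)=h^{(m)}(j+1)-h^{(m)}(j)$. A.~Pushnitski and D.~Yafaev \cite{PY} discussed the conjecture
\begin{equation}\label{conj}
h(j)=O(j^{-1}(\log j)^{-\alpha})\quad\Rightarrow\quad s_n(\Gamma(h))=O(n^{-\alpha})
\end{equation}
and proved it for $\alpha<1/2$. For $\alpha\geq1/2$ they obtained its conclusion \cite[Theorem~2.2]{PY} under the assumptions
\begin{equation}\label{hyp}
h^{(m)}(j)=O(j^{-1-m}(\log j)^{-\alpha}),\qquad m=0,\dots,M,
\end{equation}
with $M=[\alpha]+1$. They showed that $M=[\alpha]-2$ is not enough when $\alpha\geq2$, and left the optimal $M$ open.

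We study a more precise question. Given \emph{any} $\alpha$ and $M$, how large can $s_n(\Gamma(h))$ be under \eqref{hyp}? We find the asymptotics of this extremal value in all cases. There is a transition at $\alpha=M+1/2$. At and above this point the asymptotic coefficient is explicit. Below it the coefficient is given by a variational formula, for which we have no closed form.

It follows that the optimal number of differences is $[\alpha+1/2]$ and that \eqref{conj} holds exactly for $\alpha<1/2$. For $\alpha=1/2$ the correct conclusion in \eqref{conj} is $s_n=O(\sqrt{(\log n)/n})$.

\subsection{Discussion}
The proofs in \cite{PY} use interpolation and V.~Peller's description of Hankel operators in Schatten classes \cite{Peller}. The resulting estimates, with the same $M$, control the error terms in the spectral asymptotics of \cite{PY2,PY3,Tan}. Earlier sufficient conditions in terms of differences or derivatives are given in \cite{Bonsall,GLP}.

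The exponent $M+1/2$ has classical relatives. An integral operator on a bounded interval whose kernel has $M$ square integrable derivatives in one variable satisfies $s_n=o(n^{-M-1/2})$; see \cite{GK,BS}. Our upper bound is a version of the argument behind this fact, localized to a geometric sequence of intervals and carried out without loss in the constant. It does not use Peller's theorem.

Half a derivative also appears in Bernstein's theorem on absolutely convergent Fourier series, whose sharpness is shown by the oscillating series of Hardy and Littlewood \cite{Zyg}. Our extremal symbols are built from quadratic phases, which have nearly constant modulus together with their Fourier transforms. This device is familiar from the theory of flat polynomials \cite{Kahane}. The averaging over an almost period in Lemma~\ref{scale} is a standard technique of additive combinatorics.

\subsection{Counting functions}
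For a compact operator $H$ put $n(\eps;H)=\#\{k:s_k(H)>\eps\}$, and let $\norm{H}_2$ be the Hilbert--Schmidt norm. We use the following standard facts \cite{GK}:
\begin{gather*}
n(\eps_1+\eps_2;H_1+H_2)\leq n(\eps_1;H_1)+n(\eps_2;H_2),\\
n(\eps;H_1+H_2)\leq n(\eps;H_1)+\rank H_2,\qquad n(\eps;H)\leq\eps^{-2}\norm H_2^2.
\end{gather*}
We also use Ky Fan's inequality $\sum_{k\leq n}\abs{(Hu_k,v_k)}\leq\sum_{k\leq n}s_k(H)$ for orthonormal systems $\{u_k\}$, $\{v_k\}$. Finally, for every orthonormal basis $\{e_k\}$,
\begin{equation}\label{basis}
n(\eps;H)\leq\sum_k\min\{1,\eps^{-2}\norm{He_k}^2\}.
\end{equation}
Indeed, $n(\eps;H)$ is the trace of the spectral projection of $H^*H$ for $(\eps^2,\infty)$, and this projection is dominated both by the identity and by $\eps^{-2}H^*H$.

\subsection{Plan of the paper}
Section~2 contains the statements. The discrete case is proved in Section~3, and the changes needed in the continuous case are given in Section~4. Throughout,
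$$
M\in\bbZ_+,\qquad \beta=M+\tfrac12,\qquad p=1/\alpha.
$$
We write $\jap x=(1+x^2)^{1/2}$, and $1_I$ is multiplication by the indicator of $I$. The relation $f\asymp g$ means $cg\leq f\leq Cg$, and $f\sim g$ means $f/g\to1$.

\section{Main results}

\subsection{Discrete representation}
We begin with the number of differences.

\begin{theorem}\label{thm1}
Let $\alpha>0$.

{\rm(i)} If $M>\alpha-1/2$, $h(j)\to0$ and $h^{(M)}(j)=O(j^{-1-M}(\log j)^{-\alpha})$, then $s_n(\Gamma(h))=O(n^{-\alpha})$. The same holds with $o$ in place of $O$.

{\rm(ii)} If $M\leq\alpha-1/2$, then there is a real sequence $h$ satisfying \eqref{hyp} for which $n^\alpha s_n(\Gamma(h))$ is unbounded.
\end{theorem}

Let $\omega\in C^1[1,\infty)$ be a positive function such that, for some $D$,
\begin{equation}\label{adm}
0<-t\omega'(t)\leq D\omega(t),\qquad \omega(t)\to0\quad\text{as } t\to\infty.
\end{equation}
Put $\rho(t)=t^{-1-M}\omega(t)$. Let $\calK$ be the set of complex sequences $h$ such that
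$$
h(j)\to0,\qquad \abs{h^{(M)}(j)}\leq\rho(j+1)\quad\text{for all }j\geq0,
$$
and define
$$
\sigma_n=\sup_{h\in\calK}s_n(\Gamma(h)).
$$
Summation from infinity shows that every sequence bounded by $\rho(j+1)$ is the $M$-th difference of exactly one $h\in\calK$, and that
\begin{equation}\label{lower}
\abs{h^{(m)}(j)}\leq C(j+1)^{-1-m}\omega(j+1),\qquad 0\leq m\leq M.
\end{equation}
Thus, for $\omega(t)=(\log(t+1))^{-\alpha}$, the multiples of elements of $\calK$ are exactly the sequences satisfying \eqref{hyp}. Here is our main result.

\begin{theorem}\label{thm2}
Let $\alpha>0$ and $\omega(t)=(\log(t+1))^{-\alpha}$. Then, as $n\to\infty$,
$$
\sigma_n\sim
\begin{cases}
c(\alpha,M)\,n^{-\alpha}, & \alpha<\beta,\\[3pt]
\pi^{-M}\,n^{-\beta}(\log n)^\beta, & \alpha=\beta,\\[3pt]
\pi^{-M}\Bigl(\dfrac{\beta}{\alpha-\beta}\Bigr)^\beta n^{-\beta}(\log n)^{\beta-\alpha}, & \alpha>\beta.
\end{cases}
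$$
The constant $c(\alpha,M)\in(0,\infty)$ is given by \eqref{cformula}, and
\begin{equation}\label{blow}
c(\alpha,M)\sim\pi^{-M}\Bigl(\frac{\beta}{\beta-\alpha}\Bigr)^\beta\quad\text{as }\alpha\uparrow\beta.
\end{equation}
\end{theorem}

These asymptotics are also the best possible bounds for individual operators.

\begin{theorem}\label{thm3}
Let $\omega$ be as in Theorem~$\ref{thm2}$. If $h(j)\to0$ and the right-hand side below is finite, then
$$
\limsup_{n\to\infty}\frac{s_n(\Gamma(h))}{\sigma_n}\leq\limsup_{j\to\infty}j^{1+M}(\log j)^\alpha\abs{h^{(M)}(j)}.
$$
There is $h\in\calK$ for which both sides equal $1$.
\end{theorem}

The explicit constants come from a Weyl type law for general majorants. Put
$$
P(t)=\int_t^\infty\rho(s)^2ds,\qquad F(\kappa)=\frac1\pi\int_0^\kappa\abs{e^{i\theta}-1}^{2M}d\theta.
$$
Let $K_\eps(t)$ be the largest $\kappa\in[0,\pi]$ with $F(\kappa)\leq\eps^{-2}P(t)$. For $\eps<\omega(1)$ define $T(\eps)$ by $\omega(T(\eps))=\eps$, and set
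$$
W(\eps,S)=\frac1\pi\int_1^SK_\eps(t)\,dt,\qquad W(\eps)=W(\eps,T(\eps)).
$$
So $2\pi W(\eps)$ is the area of the region $1<t<T(\eps)$, $\abs\theta<K_\eps(t)$. The function $W(\eps)$ decreases continuously from $\infty$ to $0$, and we define $\eps_n$ by $W(\eps_n)=n$.

\begin{theorem}\label{thm4}
Let $\omega$ satisfy \eqref{adm}. Then $\sigma_n\asymp\eps_n$. If, in addition, $\log T(\eps)=o(W(\eps))$ as $\eps\to0$, then $\sigma_n\sim\eps_n$.
\end{theorem}

\begin{example}
Let $\rho(t)=t^{-\gamma-M}$ with $\gamma>1$, and put $b=\gamma+M-1/2$. Then $P(t)=t^{-2b}/(2b)$. Computing the area by integrating first in $t$, we get
$$
\sigma_n\sim\frac1{\sqrt{2b}}\Bigl(\frac1\pi\int_0^\pi F(\kappa)^{-1/(2b)}d\kappa\Bigr)^b n^{-b}.
$$
So finitely many conditions on differences give only power decay in this case; compare \cite[Remark~2.4(4)]{PY}.
\end{example}

\subsection{Continuous representation}
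Now put $\rho(t)=t^{-1-M}\jap{\log t}^{-\alpha}$ and $P(t)=\int_t^\infty\rho(s)^2ds$ for $t>0$. Let $\bK$ consist of all $\bh\in C^M(\bbR_+)$ that tend to zero at infinity and satisfy $\abs{\bh^{(M)}}\leq\rho$. Set $\bsigma_n=\sup_{\bh\in\bK}s_n(\bG(\bh))$.

\begin{theorem}\label{thm5}
Let $\alpha>0$. As $n\to\infty$,
$$
\bsigma_n\sim
\begin{cases}
\mathbf c(\alpha,M)\,n^{-\alpha}, & \alpha<\beta,\\[3pt]
\pi^{-M}\,n^{-\beta}(2\log n)^\beta, & \alpha=\beta,\\[3pt]
\pi^{-M}\Bigl(\displaystyle\int_0^\infty(2\beta P(t))^{1/(2\beta)}dt\Bigr)^\beta n^{-\beta}, & \alpha>\beta,
\end{cases}
$$
where $0<\mathbf c(\alpha,M)<\infty$. The estimate $s_n(\bG(\bh))=O(n^{-\alpha})$ holds for every $\bh\in\bK$ if and only if $M>\alpha-1/2$.
\end{theorem}

\section{Discrete representation}

We work with the function
$$
N(\eps)=\sup_{h\in\calK}n(\eps;\Gamma(h))=\#\{n:\sigma_n>\eps\}.
$$
In Sections 3.1--3.4, $\omega$ is any function satisfying \eqref{adm}. Constants there depend only on $M$, $D$ and the parameters shown as subscripts. The meaning of ``small $\eps$'' may depend on everything fixed beforehand.

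\subsection{Preliminaries}
For $\lambda\geq1$ we have $\lambda^{-D}\omega(t)\leq\omega(\lambda t)\leq\omega(t)$, and hence $P(t)\asymp t\rho(t)^2=t^{-2\beta}\omega(t)^2$. Also $F(\kappa)\asymp\kappa F'(\kappa)\asymp\kappa^{2\beta}$ on $[0,\pi]$. Therefore
\begin{equation}\label{K}
tK_\eps(t)\asymp\min\{t,(\omega(t)/\eps)^{1/\beta}\},\qquad W(\eps)\geq c\log T(\eps).
\end{equation}
For small $\eps$ define $t_*$ by $P(t_*)=\eps^2F(\pi)$. Then $t_*^\beta\asymp\omega(t_*)/\eps$, $t_*\to\infty$ as $\eps\to0$, and $K_\eps=\pi$ on $[1,t_*]$. Differentiating $F(K_\eps)=\eps^{-2}P$, we find
\begin{equation}\label{Kder}
-tK_\eps'(t)\asymp K_\eps(t),\qquad t>t_*.
\end{equation}
If $\lambda\geq1$ and $\eps'=\lambda^{-\beta-D}\eps$, then $K_{\eps'}(\lambda t)\geq K_\eps(t)$ and $T(\eps')\geq\lambda T(\eps)$. Thus
\begin{equation}\label{Wscale}
W(\lambda^{-\beta-D}\eps)\geq\lambda W(\eps),\qquad\lambda\geq1.
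\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{local}
Let $I=[a,a+\ell)$ be an interval of integers with $a\geq1$. There is an orthonormal basis $\{e_k\}$ of $\ell^2(I)$ such that, for all $h\in\calK$ and $\eps>0$,
$$
\sum_k\min\{1,\eps^{-2}\norm{\Gamma(h)e_k}^2\}\leq\frac\ell\pi K_\eps(a)+M+1.
$$
\end{lemma}

\begin{proof}
We may assume that $\ell>M+1$. Let $e_k$ be real orthonormal eigenvectors, with eigenvalues $\mu_1\leq\dots\leq\mu_\ell$, of the quadratic form
$$
\sum_{j=a}^{a+\ell-1-M}\abs{u^{(M)}(j)}^2,\qquad u\in\ell^2(I).
$$
Evaluate this form on $u(j)=h(i+j)$ and sum over $i\geq0$. This gives
\begin{equation}\label{energy}
\sum_k\mu_k\norm{\Gamma(h)e_k}^2\leq\ell\sum_{j\geq a}\abs{h^{(M)}(j)}^2\leq\ell P(a).
\end{equation}
The corresponding form with cyclic differences differs from ours by a form of rank at most $M$. Its eigenvalues, in increasing order, are $\pi F'(2\pi[k/2]/\ell)$, $k=1,\dots,\ell$. By the min-max principle,
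$$
\mu_{k+M+1}\geq\pi F'(\pi k/\ell),\qquad 1\leq k\leq\ell-M-1.
$$
For these $k$ put $x(\theta)=\min\{1,\eps^{-2}\norm{\Gamma(h)e_{k+M+1}}^2\}$ on $(\pi(k-1)/\ell,\pi k/\ell]$, and let $x=0$ elsewhere on $[0,\pi]$. Since $0\leq x\leq1$ and $F'$ is non-decreasing, \eqref{energy} yields
$$
F\Bigl(\int_0^\pi x(\theta)d\theta\Bigr)\leq\int_0^\pi x(\theta)F'(\theta)d\theta\leq\eps^{-2}P(a).
$$
Hence $\int x\leq K_\eps(a)$. So the terms with indices greater than $M+1$ contribute at most $\ell K_\eps(a)/\pi$, and each of the others is at most $1$.
\end{proof}

\begin{proposition}\label{up}
For every $\delta\in(0,1)$ there is $\Lambda=\Lambda(\delta,M,D)>1$ such that, for small $\eps$,
$$
N((1+\delta)\eps)\leq(1+\delta)W(\eps,T(\eps/\Lambda))+C_\delta\log T(\eps/\Lambda).
$$
\end{proposition}

\begin{proof}
Let $q=1+\delta$, $S\geq2$ and $h\in\calK$. Apply Lemma~\ref{local} to the non-empty sets $[q^l,q^{l+1})\cap\bbZ$ with $q\leq q^l\leq S$. Such a set has $\ell\leq q(q^l-q^{l-1})+1$ elements. Since $K_\eps$ is non-increasing, it contributes at most
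$$
\frac q\pi\int_{q^{l-1}}^{q^l}K_\eps(t)dt+M+2.
$$
Adding the columns $0$ and $1$ and using \eqref{basis}, we obtain
\begin{equation}\label{head}
n(\eps;\Gamma(h)1_{[0,S]})\leq(1+\delta)W(\eps,S)+C_\delta\log S.
\end{equation}
By \eqref{lower} and Hilbert's inequality,
\begin{equation}\label{tail}
\norm{\Gamma(h)1_{(S,\infty)}}\leq C\omega(S).
\end{equation}
It remains to take $S=T(\eps/\Lambda)$ with $\Lambda\geq C/\delta$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{low}
For every $\delta\in(0,1)$ there is $\Lambda=\Lambda(\delta,M,D)>1$ such that, for small $\eps$,
$$
N((1-\delta)\eps)\geq(1-\delta)W(\eps,T(\Lambda\eps))-C_\delta.
$$
\end{proposition}

\begin{proof}
We choose first a small $\eta>0$, then a large $\Lambda$, and then a small $\eps$.

\emph{Step 1: the symbol.} Put $q=1+\eta$ and
$$
t_l=q^lt_*,\quad\kappa_l=K_\eps(t_l),\quad w_l=\kappa_l-\kappa_{l+1},\quad d_l=\eta t_l/2,\quad B_l=w_ld_l.
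$$
We use the indices $0\leq l\leq L$, where $t_L\leq T(\Lambda\eps)<t_{L+1}$. By \eqref{K} and \eqref{Kder},
\begin{equation}\label{B}
w_l\asymp\eta\kappa_l,\qquad B:=\min_{l\leq L}B_l\geq c\eta^2\Lambda^{1/\beta}.
\end{equation}
So $B$ can be made as large as we wish in terms of $\eta$.

To each $l$ we attach two pairs $(A,J)$, each consisting of an arc and an interval:
$$
\bigl([\kappa_{l+1},\kappa_l],\,[t_l,t_l+d_l]\bigr),\qquad
\bigl([-\kappa_l,-\kappa_{l+1}],\,[t_l+d_l,t_{l+1}]\bigr).
$$
The arcs have disjoint interiors, and so do the intervals. Fix $\chi\in C_0^\infty(0,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[\eta,1-\eta]$. For $A=[\theta_0,\theta_0+w_l]$ and $J=[\tau,\tau+d_l]$ put
$$
\varphi_A(\theta)=\chi(y)e^{i\psi(\theta)},\qquad\psi(\theta)=\tau\theta+B_ly^2/2,\qquad y=(\theta-\theta_0)/w_l.
$$
On $A$ the derivative $\psi'=\tau+d_ly$ is increasing and at least $t_l$. The function $\varphi=\sum_A\varphi_A$ is smooth on the circle, and $\abs\varphi\leq1$. Let $\widehat\varphi(j)=(2\pi)^{-1}\int\varphi(\theta)e^{-ij\theta}d\theta$.

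\emph{Step 2: the differences.} Passing to the $M$-th difference of the Fourier coefficients multiplies a function by $(e^{-i\theta}-1)^M$. For a pair $(A,J)$ set
$$
f(y)=\chi(y)\frac{(e^{-i\theta}-1)^M}{\abs{e^{i\kappa_l}-1}^M},\qquad z=\frac{j-\tau}{d_l}.
$$
Then $\abs f\leq1$ and $f$ is supported in $(0,1)$. Since $w_l\leq\kappa_l$, each derivative of $f$ is bounded independently of $A$ and $\eps$. Completing the square, we get
\begin{align*}
\abs{\widehat\varphi_A^{\,(M)}(j)}
&=\frac{w_l}{2\pi}\abs{e^{i\kappa_l}-1}^M\Bigl|\int f(y)e^{iB_l(y-z)^2/2}dy\Bigr|\\
&=\Bigl(\frac{w_lF'(\kappa_l)}{2d_l}\Bigr)^{1/2}\abs{(Uf)(z)},
\end{align*}
where $U$ is the Fourier multiplier with symbol $e^{-i\xi^2/(2B_l)}$.

Fix an integer $r\geq M+D+2$. The function $e^{-i\xi^2/(2B_l)}-1$ and its first $r$ derivatives are bounded by $CB^{-1}\jap\xi^{r+2}$. Hence
$$
\abs{(Uf)(z)-f(z)}\leq C_\eta B^{-1}\jap z^{-r}.
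$$
Further, by \eqref{B} and the definition of $K_\eps$,
$$
\frac{w_lF'(\kappa_l)}{2d_l}\leq(1+C\eta)\frac{F(\kappa_l)-F(\kappa_{l+1})}{t_{l+1}-t_l}\leq(1+C\eta)\frac{\rho(t_l)^2}{\eps^2}.
$$
Consequently,
\begin{equation}\label{sumcells}
\eps\abs{\widehat\varphi^{\,(M)}(j)}\leq(1+C\eta)\sum_{(A,J)}\rho(t_l)\bigl(\abs{f(z)}+C_\eta B^{-1}\jap z^{-r}\bigr).
\end{equation}

Put $t=j+1$. We have $f(z)\neq0$ for at most one pair. For that pair $j\in J$, so $\rho(t_l)\leq(1+C\eta)\rho(t)$ once $t_*\geq1/\eta$. The sum of $\rho(t_l)$ over $t_l\geq t/4$ is at most $C_\eta\rho(t)$. If $t_l<t/4$, then $z\geq t/(4t_l)$ and $\rho(t_l)\leq(t/t_l)^{1+M+D}\rho(t)$, so that $\rho(t_l)\jap z^{-r}\leq C(t_l/t)\rho(t)$. These terms also sum to at most $C_\eta\rho(t)$. For large $B$ we conclude from \eqref{sumcells} that
\begin{equation}\label{inK}
(1+C\eta)^{-1}\eps\,\widehat\varphi\in\calK.
\end{equation}

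\emph{Step 3: the singular values.} Equip the circle with the measure $d\theta/2\pi$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the non-negative and the negative Fourier modes. The identity
\begin{equation}\label{form}
\sum_{j,k\geq0}\widehat\varphi(j+k)\overline{\widehat u(j)}\,\overline{\widehat v(k)}=\int\varphi\,\overline{\Pi_+u}\;\overline{\Pi_+v}\,\frac{d\theta}{2\pi}
\end{equation}
shows that $\norm{\Gamma(\widehat\varphi)}\leq1$.

Let $A'\subset A$ be the arc $\eta\leq y\leq1-\eta$, and let $w'=(1-2\eta)w_l$ be its length. Put $N_A=[w't_l/2\pi]-1$ and $\lambda_k=2\pi k/w'$. Define
$$
u_{A,k}=(2\pi/w')^{1/2}1_{A'}e^{i\lambda_k\theta},\qquad v_{A,k}=\varphi\,\overline{u_{A,k}},\qquad1\leq k\leq N_A.
$$
As $A$ and $k$ vary, each of these two families is orthonormal, and $\int\varphi\,\overline{u_{A,k}v_{A,k}}\,d\theta/2\pi=1$. So the value of \eqref{form} at $u=u_{A,k}$, $v=v_{A,k}$ differs from $1$ by at most $\norm{\Pi_-u_{A,k}}+\norm{\Pi_-v_{A,k}}$.

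Integration by parts gives $\abs{\int e^{i\phi}d\theta}\leq C/\min\phi'$ over any interval on which $\phi'$ is positive and monotone. Since $\psi'-\lambda_k\geq\lambda_{N_A+1-k}$, for $j\geq1$ we get
$$
\abs{\widehat u_{A,k}(-j)}^2\leq\frac C{w'(\lambda_k+j)^2},\qquad
\abs{\widehat v_{A,k}(-j)}^2\leq\frac C{w'(\lambda_{N_A+1-k}+j)^2}.
$$
Hence $\norm{\Pi_-u_{A,k}}^2\leq C/k$ and $\norm{\Pi_-v_{A,k}}^2\leq C/(N_A+1-k)$. The total error for the arc $A$ is at most $C\sqrt{N_A}$. Since $w't_l\geq B$, for large $B$ we have
$$
C\sqrt{N_A}\leq\eta N_A,\qquad N_A\geq(1-3\eta)w_lt_l/2\pi.
$$

Let $N_0=\sum_AN_A$. Ky Fan's inequality, applied to $\Gamma(\widehat\varphi)\oplus0$ in $\ell^2(\bbZ)$, gives $\sum_{k\leq N_0}s_k(\Gamma(\widehat\varphi))\geq(1-\eta)N_0$. No singular value exceeds $1$, and so
\begin{equation}\label{many}
n(1-\sqrt\eta;\Gamma(\widehat\varphi))\geq(1-\sqrt\eta)N_0.
\end{equation}

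\emph{Step 4: counting.} We have $N_0\geq(1-3\eta)\pi^{-1}\sum_{l\leq L}w_lt_l$, and
$$
q\sum_{l=0}^Lw_lt_l\geq-\int_{t_*}^{t_{L+1}}tK_\eps'(t)dt
=\pi t_*+\int_{t_*}^{t_{L+1}}K_\eps(t)dt-t_{L+1}\kappa_{L+1}.
$$
By \eqref{K}, the right-hand side is at least $\pi W(\eps,T(\Lambda\eps))-C\Lambda^{1/\beta}$. Together with \eqref{inK} and \eqref{many}, this proves the proposition if $\eta$ is small in terms of $\delta$.
\end{proof}

\subsection{General majorants}
Both propositions remain true when $\Lambda$ is increased, so we use the same $\Lambda$ in both.

\begin{proof}[Proof of Theorem~$\ref{thm4}$]
Take $\delta=1/2$. Since $K_\eps$ is non-increasing in $\eps$, the two propositions and \eqref{K} give, for small $\eps$,
\begin{equation}\label{rough}
N(2\eps)\leq CW(\eps/\Lambda),\qquad N(\eps/2)\geq W(\Lambda\eps)/4.
\end{equation}
By \eqref{Wscale}, there is $C_0>1$ such that, for small $\eps$,
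\begin{equation}\label{sandwich}
N(C_0\eps)<W(\eps)\leq N(\eps/C_0).
\end{equation}
For $\eps=\eps_n$ this says that $\eps_n/C_0<\sigma_n\leq C_0\eps_n$.

Now let $\delta$ be arbitrary. By \eqref{K}, $K_\eps(t)\leq C_\delta/t$ for $t\geq T(\Lambda\eps)$. Hence the propositions imply
\begin{equation}\label{fine}
\begin{split}
N((1+\delta)\eps)&\leq(1+\delta)W(\eps)+C_\delta\log T(\eps/\Lambda),\\
N((1-\delta)\eps)&\geq(1-\delta)W(\eps)-C_\delta\log T(\eps/\Lambda).
\end{split}
\end{equation}
Since $K_{\eps/\Lambda}\leq C_\delta K_\eps$, we also have $W(\eps/\Lambda)\leq C_\delta(W(\eps)+\log T(\eps/\Lambda))$.

Suppose that $\log T=o(W)$. The last inequality then gives $W(\eps/\Lambda)=O(W(\eps))$, so the error terms in \eqref{fine} are $o(W(\eps))$. Using \eqref{Wscale} again, we obtain \eqref{sandwich} with any $C_0>1$.
\end{proof}

\subsection{The case $\alpha\geq\beta$}
For the rest of Section~3, $\omega(t)=(\log(t+1))^{-\alpha}$, and constants may depend on $\alpha$. Condition \eqref{adm} holds with $D=\alpha$, and
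$$
\log T(\eps)\sim\eps^{-p},\qquad\log t_*\sim\beta^{-1}\log(1/\eps).
$$
We have $2\beta P(t)\sim t^{-2\beta}(\log t)^{-2\alpha}$ as $t\to\infty$, and $2\beta\pi F(\kappa)\sim\kappa^{2\beta}$ as $\kappa\to0$. Therefore, uniformly for $t\geq t_*\sqrt{\log t_*}$,
$$
K_\eps(t)\sim\pi^{1/(2\beta)}\eps^{-1/\beta}t^{-1}(\log t)^{-\alpha/\beta},\qquad\eps\to0.
$$
Smaller $t$ contribute $O(\eps^{-1/\beta}(\log t_*)^{1/2-\alpha/\beta})$ to $W(\eps)$, which is negligible. Integrating, we find
\begin{equation}\label{Wlog}
\pi^{M/\beta}W(\eps)\sim
\begin{cases}
\frac\beta{\beta-\alpha}\,\eps^{-p}, & \alpha<\beta,\\[3pt]
\eps^{-1/\beta}\log(\eps^{-1/\beta}), & \alpha=\beta,\\[3pt]
\frac\beta{\alpha-\beta}\,\eps^{-1/\beta}\bigl(\log(\eps^{-1/\beta})\bigr)^{1-\alpha/\beta}, & \alpha>\beta.
\end{cases}
\end{equation}
For $\alpha\geq\beta$ it follows that $\log T=o(W)$ and $\log(\eps_n^{-1/\beta})\sim\log n$. Solving $W(\eps_n)=n$ and applying Theorem~\ref{thm4}, we obtain Theorem~\ref{thm2} for $\alpha\geq\beta$.

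\subsection{The case $\alpha<\beta$}
By \eqref{rough} and \eqref{Wlog}, $N(\eps)\asymp\eps^{-p}$. We have to show that $\eps^pN(\eps)$ converges.

Let $\calK^0$ be defined as $\calK$, but with $\omega\equiv1$. The bounds \eqref{lower} hold for this class too. For integers $R\geq2$ and $a\geq1$ put
\begin{gather*}
G_a(g)=\{g(j+k)\}_{a\leq j,k<Ra},\\
\nu_R(\lambda,a)=\max_{g\in\calK^0}n(\lambda;G_a(g)),\qquad\nu_R(\lambda)=\limsup_{a\to\infty}\nu_R(\lambda,a).
\end{gather*}
The Hilbert--Schmidt bound gives $\nu_R(\lambda,a)\leq C_R\lambda^{-2}$.

\begin{lemma}\label{scale}
If $0<\lambda'<\lambda$, then $\liminf_{a\to\infty}\nu_R(\lambda',a)\geq\nu_R(\lambda)$.
\end{lemma}

\begin{proof}
Let $1/\delta\in\bbN$, and let $a$ be large in terms of $\delta$ and $R$. Given $g\in\calK^0$ and $b\in\bbN$, we construct $g_b\in\calK^0$ such that the singular values of $G_{ba}(g_b)$ and $G_a(g)$ differ by at most $C_R\delta$. This suffices. Indeed, if $ba\leq a'<(b+1)a$, then the matrices $G_{a'}(g_b)$ and $G_{ba}(g_b)$, extended by zero, differ by at most $C_Rb^{-1/2}$ in the Hilbert--Schmidt norm.

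\emph{Let $M\geq1$.} Put
$$
\bg(t)=\int_{[0,1]^M}g([t+y_1+\dots+y_M])\,dy,\qquad g_b(j)=b^{-1}\bg((j+1)/b).
$$
Then $\bg^{(M)}(t)=g^{(M)}([t])$, so $\abs{\bg^{(M)}(t)}\leq t^{-1-M}$ and $g_b\in\calK^0$. Since $g^{(1)}(j)=O(j^{-2})$, for $j,k\geq ba$ we have
$$
g_b(j+k)=b^{-1}g([j/b]+[k/b])+O(b^{-1}a^{-2}).
$$
On $[ba,Rba)$ the first term defines a matrix with the same non-zero singular values as $G_a(g)$. The second defines a matrix of norm $O(R/a)$.

\emph{Let $M=0$.} We may assume that $g$ is supported in $[2a,2Ra)$. The polynomial $f(\theta)=\sum g(j)e^{ij\theta}$ satisfies
$$
\abs f\leq C_R,\qquad\abs{f'}\leq C_Ra,\qquad\int\abs f^2d\theta\leq C/a.
$$
Hence any $1/a$-separated subset of $E=\{\abs f>\delta\}$ has at most $C_{R,\delta}$ points. Apply Dirichlet's theorem on simultaneous approximation to a maximal such subset. For large $a$ we obtain a positive integer $Q\leq C'_{R,\delta}$ with $\abs{e^{iQ\theta}-1}\leq\delta^2$ on all of $E$.

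Put $\widetilde g(j)=\delta\sum_{0\leq s<1/\delta}g(j+sQ)$. Then
$$
\widetilde g\in\calK^0,\qquad\abs{\widetilde g(j+Q)-\widetilde g(j)}\leq2\delta/(j+1).
$$
The numbers $g(j)-\widetilde g(j)$ are Fourier coefficients of $f(\theta)(1-\delta\sum_se^{-isQ\theta})$. This function is bounded by $C_R\delta$ both on $E$ and off $E$. By \eqref{form}, $\norm{G_a(g)-G_a(\widetilde g)}\leq C_R\delta$.

The map $\phi(j)=Q[j/(bQ)]+(j\bmod Q)$ of $\bbZ_+$ onto itself is $b$-to-one and satisfies
$$
\abs{\phi(j)-j/b}\leq Q,\qquad\phi(j+k)-\phi(j)-\phi(k)\in\{0,\pm Q\}.
$$
Define $g_b(j)=(1-\delta)b^{-1}\widetilde g(\phi(j))$ for $j\geq ba$, and $g_b(j)=0$ otherwise. For large $a$ we have $g_b\in\calK^0$ and
$$
\abs{g_b(j+k)-b^{-1}\widetilde g(\phi(j)+\phi(k))}\leq C\delta/(j+k),\qquad j,k\geq ba.
$$
By Hilbert's inequality, this error has norm at most $C\delta$. On the index set $\phi^{-1}([a,Ra))$, the matrix $b^{-1}\widetilde g(\phi(j)+\phi(k))$ has the same non-zero singular values as $G_a(\widetilde g)$. Replacing that set by $[ba,Rba)$ affects $O(bQ)$ rows and columns, and so changes the matrix by $O(\sqrt{Q/a})$ in the Hilbert--Schmidt norm.
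\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm2}$ for $\alpha<\beta$]
Fix $R$, a small $\delta$, and then $\eta$ small in terms of $\delta$. Put
$$
X=\eps^{-p},\quad I_l=[R^l,R^{l+1}),\quad x_l=\frac{l\log R}X,\quad\omega_l=(l\log R)^{-\alpha}=\eps x_l^{-\alpha}.
$$
Below, $l$ runs over the integers with $\eta\leq x_l\leq1/\eta$. Let $I=\bigcup I_l$, and let $I_-$ and $I_+$ be the parts of $\bbZ_+$ to the left and to the right of $I$. For $h\in\calK$ write $\Gamma=\Gamma(h)$ and $\Gamma_l=1_{I_l}\Gamma1_{I_l}$.

For small $\eps$ we have three estimates. First, by \eqref{head} and \eqref{K},
$$
n(\delta\eps;\Gamma1_{I_-})=n(\delta\eps;1_{I_-}\Gamma)\leq C_\delta\eta^{1-\alpha/\beta}X.
$$
Second, by \eqref{tail}, $\Gamma1_{I_+}$ and $1_{I_+}\Gamma$ have norms at most $C\eta^\alpha\eps\leq\delta\eps/2$. Third, by \eqref{lower},
$$
\Bigl\|1_I\Gamma1_I-\sum_l\Gamma_l\Bigr\|_2^2\leq C\sum_l\omega_l^2R^{l+1}\sum_{k\geq R^{l+1}}k^{-2}\leq\frac{C_\eta\eps^2X}{\log R}.
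$$
It follows that
\begin{align}
n(\eps;\Gamma)&\leq\sum_ln((1-4\delta)\eps;\Gamma_l)+C_\delta\eta^{1-\alpha/\beta}X+\frac{C_{\eta,\delta}X}{\log R},\label{dec1}\\
n(\eps;\Gamma)&\geq\sum_ln((1+\delta)\eps;\Gamma_l)-\frac{C_{\eta,\delta}X}{\log R}.\label{dec2}
\end{align}

For $j\geq R^l$ the sequence $h/\omega_l$ agrees with an element of $\calK^0$. So the $l$-th term in \eqref{dec1} is at most $\nu_R((1-4\delta)x_l^\alpha,R^l)$.

For the opposite bound, put $\lambda=(1+\delta)/(1-\delta)$ and choose $g_l\in\calK^0$ attaining $\nu_R(\lambda x_l^\alpha,R^l)$. Define $h$ by $h^{(M)}=(1-\delta)\omega_lg_l^{(M)}$ on $[2R^l,2R^{l+1})$ and $h^{(M)}=0$ outside these intervals. Then $h\in\calK$ for small $\eps$. On the $l$-th interval, $h-(1-\delta)\omega_lg_l$ is a polynomial of degree less than $M$ (zero if $M=0$), and such a polynomial generates a Hankel matrix of rank at most $M$. So for this $h$ the $l$-th term in \eqref{dec2} is at least $\nu_R(\lambda x_l^\alpha,R^l)-M$. The sum of the terms $M$ is absorbed by the error in \eqref{dec2}.

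Put
$$
V_R(a_1,a_2)=\frac1{\log R}\int_{a_1}^{a_2}\nu_R(x^\alpha)\,dx.
$$
By Lemma~\ref{scale} and monotonicity, $\nu_R(\lambda',a)\to\nu_R(\lambda)$ as $\lambda'\to\lambda$ and $a\to\infty$, whenever $\lambda$ is a continuity point of $\nu_R$. By dominated convergence, for every $\lambda>0$,
$$
X^{-1}\sum_l\nu_R(\lambda x_l^\alpha,R^l)\to\lambda^{-p}V_R(\lambda^p\eta,\lambda^p/\eta),\qquad\eps\to0.
$$
Let
\begin{equation}\label{cformula}
c(\alpha,M)^p=\sup_{0<a_1<a_2<\infty}\ \limsup_{R\to\infty}V_R(a_1,a_2).
\end{equation}
In \eqref{dec1} and \eqref{dec2}, let successively $\eps\to0$, $R\to\infty$, $\eta\to0$ and $\delta\to0$. This gives $\eps^pN(\eps)\to c(\alpha,M)^p$, that is, $\sigma_n\sim c(\alpha,M)n^{-\alpha}$.

Finally, for $\beta/2\leq\alpha<\beta$ we can take $D=\beta$ in \eqref{adm}, so $\Lambda$ and $C_\delta$ in \eqref{fine} are independent of $\alpha$. Multiply \eqref{fine} by $\eps^p$ and use \eqref{Wlog}. Letting $\eps\to0$, then $\alpha\uparrow\beta$ and then $\delta\to0$, we get $c(\alpha,M)^p\sim\pi^{-M/\beta}\beta/(\beta-\alpha)$. This is equivalent to \eqref{blow}.
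\end{proof}

\subsection{Individual sequences}

\begin{proof}[Proof of Theorem~$\ref{thm3}$]
By Theorem~\ref{thm2}, $\sigma_{n+a}\sim\sigma_n$ for every fixed $a$. If $\lambda$ exceeds the right-hand side of the required inequality, then $h$ differs from an element of $\lambda\calK$ in finitely many terms. This changes $\Gamma(h)$ by an operator of finite rank, and the inequality follows.

The set $\calK$ is complete in the metric $\norm{\Gamma(h)-\Gamma(g)}$, and the sets
$$
\mathcal U_k=\{h\in\calK:s_n(\Gamma(h))>(1-1/k)\sigma_n\text{ for some }n>k\}
$$
are open. By Baire's theorem, it suffices to show that they are dense.

Let $h\in\calK$ and $a\in\bbN$. For large $n$ there is $g\in\calK$ with $s_{n+a}(\Gamma(g))>(1-1/k)\sigma_n$. Define $\widetilde h\in\calK$ by $\widetilde h^{(M)}=h^{(M)}$ on $[0,a)$ and $\widetilde h^{(M)}=g^{(M)}$ on $[a,\infty)$. Then $\rank\Gamma(\widetilde h-g)\leq a$, so $\widetilde h\in\mathcal U_k$. Also $\widetilde h-h\in2\omega(a)\calK^0$, so $\norm{\Gamma(\widetilde h-h)}\leq C\omega(a)$. This tends to zero as $a\to\infty$.
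\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm1}$]
Part (i) follows from Theorems~\ref{thm2} and \ref{thm3}. If $\alpha\geq\beta$, then $n^\alpha\sigma_n\to\infty$. So $n^\alpha s_n(\Gamma(h))$ is unbounded for the extremal sequence $h$ of Theorem~\ref{thm3}, and hence for its real or its imaginary part. Both parts satisfy \eqref{hyp} by \eqref{lower}.
\end{proof}

\section{Continuous representation}

Here we prove Theorem~\ref{thm5}. Let $\omega(t)=\jap{\log t}^{-\alpha}$. Then
\begin{equation}\label{slow}
\abs{t\omega'(t)}\leq\alpha\omega(t),\qquad\omega(s)\leq C\omega(t)\max\{s/t,t/s\}^{1/4}.
\end{equation}
It follows that $\abs{\bh(t)}\leq C\omega(t)/t$ for $\bh\in\bK$. Also $2\beta P(t)\asymp t^{-2\beta}\omega(t)^2$, and the ratio of the two sides tends to $1$ as $t\to0$ and as $t\to\infty$. We now set
\begin{gather*}
F(\kappa)=\frac1\pi\int_0^\kappa\theta^{2M}d\theta,\qquad K_\eps(t)=\bigl(2\beta\pi\eps^{-2}P(t)\bigr)^{1/(2\beta)},\\
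W(\eps,S)=\frac1\pi\int_{1/S}^SK_\eps(t)dt.
\end{gather*}
Define $T(\eps)>1$ by $\omega(T(\eps))=\eps$, and define $W(\eps)$ and $N(\eps)$ as before. For all $t>0$ we have $tK_\eps(t)\asymp(\omega(t)/\eps)^{1/\beta}$ and $-tK_\eps'(t)\asymp K_\eps(t)$.

\subsection{The upper and lower bounds}
Lemma~\ref{local} holds for $I=(a,a+\ell)$, $a>0$. For $M\geq1$ take real eigenfunctions of the form $\int_I\abs{u^{(M)}}^2dt$ on the Sobolev space $H^M(I)$. For $M=0$ take any real orthonormal basis, with $\mu_k=1$. The periodic functions form a subspace of codimension $M$, on which the eigenvalues are $(2\pi[k/2]/\ell)^{2M}$. So $\mu_{k+M+1}\geq\pi F'(\pi k/\ell)$ for all $k\geq1$. The estimate \eqref{energy} and the rest of the proof are unchanged, with $x(\theta)$ now defined on $\bbR_+$.

Summing over the intervals $(q^l,q^{l+1})$, $l\in\bbZ$, that meet $(1/S,S)$, we obtain
$$
n(\eps;\bG(\bh)1_{(1/S,S)})\leq(1+\delta)W(\eps,4S)+C_\delta\log S,\qquad S\geq2.
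$$
Hilbert's inequality bounds the norms of $\bG(\bh)1_{(S,\infty)}$ and $1_{(0,S^{-1/2})}\bG(\bh)1_{(0,1/S)}$ by $C\omega(S)$. The remaining part $1_{(S^{-1/2},\infty)}\bG(\bh)1_{(0,1/S)}$ has Hilbert--Schmidt norm $O(S^{-1/4})$. Taking $4S=T(\eps/\Lambda)$, we obtain Proposition~\ref{up}.

In the proof of Proposition~\ref{low} take $t_l=q^l$ for all $l\in\bbZ$ with $\omega(t_l)\geq\Lambda\eps$. The same formulas define $\varphi\in C_0^\infty(\bbR)$, and \eqref{B} holds. We use the Fourier transform in place of Fourier coefficients, $t>0$ in place of both $j$ and $j+1$, and $(-i\theta)^M$ in place of $(e^{-i\theta}-1)^M$.

In Step~2, with $D=\alpha$, the bounds \eqref{slow} replace the monotonicity of $\rho$. They show that $\rho$ varies by a factor $1+O(\eta)$ on $[t_l,t_{l+1}]$ and that $\sum_{t_l\geq t/4}\rho(t_l)\leq C_\eta\rho(t)$. Step~3 is unchanged, with integrals over negative frequencies in place of sums. In Step~4 both boundary terms, and the part of $W(\eps,T(\Lambda\eps))$ to the left of the first point $t_l$, are $O(\Lambda^{1/\beta})$. So Proposition~\ref{low} holds as well.

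\subsection{The case $\alpha\geq\beta$}
As before, the two propositions give \eqref{rough} and \eqref{fine}, where the error terms are $O(\eps^{-p})$. Now
$$
W(\eps)=\pi^{-M/\beta}\eps^{-1/\beta}\int_{1/T(\eps)}^{T(\eps)}(2\beta P(t))^{1/(2\beta)}dt.
$$
For $\alpha>\beta$ the integral has a finite limit as $\eps\to0$. For $\alpha=\beta$ it is asymptotic to $2\log(\eps^{-1/\beta})$. In both cases \eqref{fine} gives $N(\eps)\sim W(\eps)$, and the stated asymptotics follow.

The set $\bK$ is the unit ball of a Banach space with the norm $\sup\abs{\bh^{(M)}}/\rho$. Suppose that $s_n(\bG(\bh))=O(n^{-\alpha})$ for all its elements. By Baire's theorem, one of the closed sets $\{\bh:\sup_nn^\alpha s_n(\bG(\bh))\leq k\}$ contains a ball. Taking differences, we get $\bsigma_n=O(n^{-\alpha})$. This contradicts the asymptotics just proved.

\subsection{The case $\alpha<\beta$}
Now $W(\eps)\asymp\eps^{-p}$, so $N(\eps)\asymp\eps^{-p}$ by \eqref{rough}. The numbers $\bsigma_n$ do not change if $\bh^{(M)}$ is allowed to be merely measurable. Indeed, such a function is an almost everywhere limit of continuous functions bounded by $\rho$, and $s_n$ is lower semicontinuous under weak operator convergence.

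Define $\nu_R(\lambda,a)$ using compressions to $L^2(a,Ra)$ and kernels that vanish at infinity and satisfy $\abs{\bg^{(M)}(t)}\leq t^{-1-M}$. By dilation invariance it does not depend on $a$, so Lemma~\ref{scale} is not needed.

Repeat the argument of Section~3.6 with all $l\in\bbZ$ such that $\eta\leq\abs{x_l}\leq1/\eta$, and with $\omega_l=\eps\abs{x_l}^{-\alpha}$. Here $I_-$ is the interval between the two components of $I$, and $I_+$ is the rest of the complement of $I$. The estimates of Section~4.1 and \eqref{slow} give \eqref{dec1} and \eqref{dec2}.

On $(2R^l,2R^{l+1})$ we have $\omega(t)/\omega_l\to1$ as $\eps\to0$, uniformly in $l$. Changing $\bh^{(M)}$ outside this interval changes the $l$-th block by an operator of rank at most $M$. So the $l$-th term in \eqref{dec1} is at most $\nu_R((1-5\delta)\abs{x_l}^\alpha)+M$. The construction for the lower bound is unchanged. The same passage to the limit shows that $\eps^pN(\eps)$ converges to twice the right-hand side of \eqref{cformula}, formed with the present $\nu_R$. This completes the proof of Theorem~\ref{thm5}. \qed

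\begin{thebibliography}{11}

\bibitem{BS}
{\sc M.~Sh.~Birman, M.~Z.~Solomyak,}
\emph{Estimates of singular numbers of integral operators,}
Russian Math. Surveys \textbf{32}, no.~1 (1977), 15--89.

\bibitem{Bonsall}
{\sc F.~F.~Bonsall,}
\emph{Some nuclear Hankel operators,}
in: Aspects of Mathematics and its Applications, North-Holland, 1986, 227--238.

\bibitem{GLP}
{\sc K.~Glover, J.~Lam, J.~R.~Partington,}
\emph{Rational approximation of a class of infinite-dimensional systems I: singular values of Hankel operators,}
Math. Control Signals Systems \textbf{3} (1990), 325--344.

\bibitem{GK}
{\sc I.~C.~Gohberg, M.~G.~Kre\u{\i}n,}
\emph{Introduction to the theory of linear nonselfadjoint operators,}
Amer. Math. Soc., 1969.

\bibitem{Kahane}
{\sc J.-P.~Kahane,}
\emph{Sur les polyn\^omes \`a coefficients unimodulaires,}
Bull. London Math. Soc. \textbf{12} (1980), 321--342.

\bibitem{Peller}
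{\sc V.~Peller,}
\emph{Hankel operators and their applications,}
Springer, 2003.

\bibitem{PY}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Sharp estimates for singular values of Hankel operators,}
arXiv:1412.0551.

\bibitem{PY2}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Asymptotic behaviour of eigenvalues of Hankel operators,}
arXiv:1412.2633.

\bibitem{PY3}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Localization principle for compact Hankel operators,}
arXiv:1508.04279.

\bibitem{Tan}
{\sc C.~P.~Tantalakis,}
\emph{Eigenvalue asymptotics for a class of multi-variable Hankel matrices,}
arXiv:2206.12695.

\bibitem{Zyg}
{\sc A.~Zygmund,}
\emph{Trigonometric series,} Vol.~I,
Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
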